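\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cent}{\mathcal{C}}

\begin{document}

\title{The Fatou-Julia-Ritt theorem for inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two commuting inner functions with finite Lyapunov exponents have a common iterate, unless both are monomials. More generally, we study all holomorphic self-maps which commute with a given inner function $f$ of finite Lyapunov exponent. If $f$ is hyperbolic or doubly parabolic, and is not a monomial, they form a finite extension of the semigroup of iterates of $f$. If $f$ is a simply parabolic one component inner function, each of them has an iterate which is either an iterate of $f$ or a map of Lavaurs type.

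When the Lyapunov exponents are infinite, there may be no common iterate. We show that an approximate common iterate still exists, provided that there is an attracting fixed point with non-zero multiplier.
\end{abstract}

\section{Introduction}

A holomorphic map $f: \DD \to \DD$ is called an {\em inner function} if almost all of its radial limits lie on the unit circle. We always assume that $f$ is not a M\"obius transformation, so its iterates converge to a Denjoy-Wolff point $p \in \overline{\DD}$. Our terminology follows Ivrii \cite{ivrii}.

If $p \in \DD$, then $f$ is {\em hyperbolic} and we normalize $p = 0$. If $p \in \partial \DD$ and the angular derivative at $p$ is 1, then $f$ is {\em parabolic}\/. In this case, we work in the upper half-plane $\HH$ with $p = \infty$, and often write $F$ in place of $f$. We call $F$ {\em doubly parabolic} if the hyperbolic distance between consecutive points of an orbit tends to 0, and {\em simply parabolic} otherwise.

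With these normalizations, the boundary map preserves Lebesgue measure: the probability measure $m$ on the circle, or the measure $\ell$ on the line. Its {\em Lyapunov exponent} is
$$
\chi = \int_{\partial \DD} \log |f'| \, dm \qquad \text{or} \qquad \chi = \int_{\RR} \log |F'| \, d\ell,
$$
where the derivatives are angular derivatives. The remaining inner functions, which are boundary hyperbolic, satisfy $|F'| \ge c > 1$ on $\RR$ and never have finite Lyapunov exponent.

In the hyperbolic case, $\chi$ is the entropy of $m$ by a theorem of Craizer \cite{craizer}. In all three cases, it is the volume of a Riemann surface lamination \cite{mcmullen, laminations, ivrii}, so inner functions with $\chi < \infty$ play the role of finite area surfaces in Sullivan's dictionary.

To build the lamination of a simply parabolic inner function $F$, Ivrii constructed a second inner function which commutes with $F$ but shares no iterate with it. For rational maps, such pairs are very rare. By the theorem of Fatou \cite{fatou}, Julia \cite{julia} and Ritt \cite{ritt}, commuting rational maps of degree at least 2 have a common iterate unless they are monomials, Chebyshev polynomials or Latt\`es maps, up to conjugacy and sign. Our main result extends this theorem to inner functions of infinite degree:

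\begin{theorem}
\label{main}
Suppose $f$ and $g$ are commuting inner functions with finite Lyapunov exponents, neither of which is M\"obius. Then either $f^{\circ n} = g^{\circ k}$ for some $n, k \ge 1$, or a single M\"obius transformation conjugates $f$ and $g$ to monomials.
\end{theorem}

In other words, multiplication by two integers on the circle is essentially the only rank two action by inner functions with finite Lyapunov exponents. We do not assume any regularity: the maps may be singular at every point of the circle, and they need not have critical points.

\subsection{Centralizers}

In fact, it is enough to make an assumption on one of the two maps. The {\em centralizer} $\Cent(f)$ is the semigroup of all non-constant holomorphic self-maps which commute with $f$. We say that a subsemigroup $\mathcal S \subset \Cent(f)$ containing $f$ is a {\em finite extension of $\langle f \rangle$} if there are $g_1, \dots, g_r \in \mathcal S$ and $N \ge 1$ such that
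$$
\mathcal S = \{ g_i \circ f^{\circ n} : 1 \le i \le r, \ n \ge 0 \}
$$
and $g^{\circ N} \in \{ f^{\circ n} : n \ge 0 \}$ for every $g \in \mathcal S$.

\begin{theorem}
\label{centralizer}
Let $f$ be a hyperbolic or doubly parabolic inner function with finite Lyapunov exponent, which is not conjugate to $z^d$. Then $\Cent(f)$ consists of inner functions and is a finite extension of $\langle f \rangle$.
\end{theorem}

This is an analogue of the fact that a hyperbolic surface of finite area has finitely many automorphisms. The super-attracting case is proved in Corollary \ref{super-cor}, and the other cases in Corollary \ref{finite-extension}.

\begin{remark}
(i) Commuting finite Blaschke products were studied in \cite{arteaga, CM, BCH}. For the structure of centralizers of rational maps, see Pakovich \cite{pakovich}.

(ii) For general holomorphic self-maps of the disk, commutation was related to simultaneous linearization by Pranger \cite{pranger} and Cowen \cite{cowen84}, and recently by Contreras, D\'iaz-Madrigal and Gumenyuk \cite{CDG1, CDG2}. For instance, these works embed the centralizer of a doubly parabolic map in $(\CC, +)$. This is our starting point; the issue is to show that the image has rank one.
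\end{remark}

\subsection{Lavaurs semigroups}
\label{sec:intro-lavaurs}

By \cite[Corollary 3.2 and Theorem 1.1]{ivrii}, a parabolic inner function with finite Lyapunov exponent has the Polya-Szeg\"o form
\begin{equation}
\label{eq:PS}
F(z) = z + T - \int_{\RR} \frac{d\mu(x)}{z - x}, \qquad T \in \RR, \quad \mu \ge 0, \quad \mu(\RR) < \infty,
\end{equation}
and is simply parabolic exactly when $T \ne 0$. In that case, we may assume by symmetry that $T > 0$. Fix an inverse orbit $(c_{-n})$ of {\em positive height}, that is, with $\inf \im c_{-n} > 0$. The conjugacies of Pommerenke \cite{pommerenke} and Poggi-Corradini \cite{pietro} take the form
$$
\widetilde P_+(z) = \lim_{n \to \infty} \bigl ( F^{\circ n}(z) - \re F^{\circ n}(i) \bigr ), \qquad
\Psi(w) = \lim_{n \to \infty} F^{\circ n}(w + \re c_{-n}),
$$
see \cite[Sections 2 and 4]{ivrii}. They satisfy $\widetilde P_+ \circ F = \widetilde P_+ + T$ and $\Psi(w + T) = F(\Psi(w))$. Hence $F$ commutes with
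$$
\Psi \circ A \circ \widetilde P_+
$$
whenever $A: \HH \to \HH$ is holomorphic and $A(w + T) = A(w) + T$. We say that such a map is of {\em Lavaurs type}\/. Taking $A$ to be a real translation gives the generators of the Lavaurs semigroups in \cite{ivrii}.

Any $G \in \Cent(F)$ induces a self-map $L_G$ of the forward half-cylinder $\HH / T\ZZ \cong \DD^*$. Let $\Cent_0(F)$ be the set of $G$ for which $L_G$ is a rotation. Recall that $F$ is a {\em parabolic one component inner function} if it is a covering map over a strip $\{ 0 < \im z < \theta \}$. Parabolic finite Blaschke products are examples.

\begin{theorem}
\label{lavaurs}
Let $F$ be a simply parabolic inner function with finite Lyapunov exponent.

{\em (i)} $\Cent_0(F)$ consists of inner functions and is a finite extension of $\langle F \rangle$.

{\em (ii)} If $G \in \Cent(F) \setminus \Cent_0(F)$, then $L_G(0) = 0$ and $0 < |L_G'(0)| < 1$. Such a map $G$ is never an inner function with finite Lyapunov exponent.

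{\em (iii)} If $F$ is a parabolic one component inner function, then every $G \in \Cent(F) \setminus \Cent_0(F)$ has an iterate of Lavaurs type.
\end{theorem}

Thus, for one component inner functions, the Lavaurs construction accounts for every failure of the Fatou-Julia-Ritt theorem in the simply parabolic case.

\subsection{Arbitrary inner functions}

The examples in Appendix \ref{sec:examples} show that the assumption on the Lyapunov exponent cannot be dropped. However, a weak form of Theorem \ref{main} holds without it:

\begin{theorem}
\label{approximate}
Suppose $f$ and $g$ are commuting inner functions, neither of which is M\"obius, with $f(0) = 0$ and $f'(0) \ne 0$. Then there are sequences $n_j, k_j \to \infty$ such that
$$
\int_{\partial \DD} | f^{\circ n_j} - g^{\circ k_j} |^2 \, dm \to 0.
$$
\end{theorem}

\subsection{Outline of the argument}

A commuting map without a common iterate should produce a continuous family of symmetries. This idea goes back to Fatou and Julia, and was developed in \cite{eremenko, LP}. For rational maps, one looks for the symmetries on the Julia set, using repelling periodic points and the measure of maximal entropy. Since our boundary maps are only measurable, we work inside the disk.

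We push the area form of \cite{mcmullen, laminations} forward to the quotient torus or cylinder of $f$. The mass of the resulting measure is controlled by $\chi$. By the Schwarz lemma, pulling back by a commuting map can only increase this measure, and therefore preserves it. If there are infinitely many such symmetries, the measure is invariant under a flow, so disks of radius $r$ have mass $o(r)$. We show that this forces the linearizing vector field of $f$ to be bounded, which leads to a contradiction. In the super-attracting case, the quotient is a circle, and a different argument singles out the monomials.

\section{Canonical conjugacies}
\label{sec:conjugacies}

In this section, we linearize $f$ together with its centralizer. Until the end of Section \ref{sec:lavaurs}, $f$ is an inner function with finite Lyapunov exponent, acting on $\Omega = \DD$ or $\HH$.

\subsection{The four cases}

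In each case, we define a discrete set $Z \subset \Omega$, a space $Y$ and a map $\Phi: \Omega \setminus Z \to Y$ with
$$
\Phi \circ f = \Phi + a.
$$
We also fix a domain $U$ with $f(U) \subset U$ which absorbs every compact subset of $\Omega$.

\medskip

(I) {\em Attracting case: $\lambda = f'(0) \ne 0$.} Let $\sigma: \DD \to \CC$ be the Koenigs function, so that $\sigma \circ f = \lambda \sigma$ and $\sigma'(0) = 1$. We take $Z = \sigma^{-1}(0)$, $Y = \CC / 2\pi i \ZZ$, $\Phi = \log \sigma$ and $a = \log \lambda$. The domain $U$ is a small disk centered at 0.

\medskip

(II) {\em Super-attracting case: $f$ vanishes at $0$ to order $d \ge 2$.} Let $\varphi$ be a B\"ottcher coordinate on a small disk $U$ centered at 0, so that $\varphi \circ f = \varphi^d$. Since $|f(z)| \le |z|^d$,
$$
u(z) := \lim_{n \to \infty} \frac{1}{d^n} \log \frac{1}{|f^{\circ n}(z)|} \ \ge \ \log \frac{1}{|z|}.
$$
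On $f^{-n}(U)$, we have $u = -d^{-n} \log |\varphi \circ f^{\circ n}|$. Thus $u$ is superharmonic, and harmonic outside the discrete set $Z = \{ u = \infty \}$. We take $Y = \RR$, $\Phi = \log u$ and $a = \log d$.

\medskip

(III), (IV) {\em Doubly and simply parabolic cases.} Here $Z = \emptyset$, with $Y = \CC$ in case (III) and $Y = \HH$ in case (IV). Cowen's theorem \cite{cowen81}, see also \cite[Theorem 4.6.8]{abate}, provides a holomorphic map $\Phi: \HH \to Y$, a real number $a \ne 0$ and a domain $U$ as above, such that $\Phi$ is injective on $U$ and each compact set $K \subset Y$ satisfies $K + na \subset \Phi(U)$ for large $n$. The maps
$$
\psi_n(w) = (\Phi|_U)^{-1}(w + na)
$$
are therefore defined and univalent near any compact subset of $Y$ once $n$ is large, and $\psi_{n+1} = F \circ \psi_n$.

In case (III), we normalize $a = 1$. In case (IV), the Schwarz lemma applied to $\Phi$ and $\psi_n$ shows that $\Phi$ pulls back the hyperbolic metric $\rho$ to $\lim (F^{\circ n})^* \rho$. The same is true of $\widetilde P_+$, so the two maps differ by an automorphism of $\HH$. We may thus take $\Phi = \widetilde P_+$ and $a = T$.

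By \cite[Theorem 1.1]{ivrii}, in case (III) we have $\im F^{\circ n} \to \infty$, and $F$ is recurrent on the real line (for the latter, see also \cite{wang}). In cases (I) and (II), the boundary map is recurrent because it preserves $m$.

\begin{lemma}
\label{psi}
In case {\em (III)}, $\psi_n' \to 0$ and $\im \psi_n \to \infty$ locally uniformly. In case {\em (IV)}, $\psi_n' \to 1$ and $\im \psi_n(w) \to \im w$ locally uniformly, and $\Phi$ is an inner function with $\im \Phi(z) \ge \im z$.
\end{lemma}

\begin{proof}
On a given compact set, $\psi_n = F^{\circ (n - n_0)} \circ \psi_{n_0}$ for some $n_0$. In case (III), this gives $\im \psi_n \to \infty$. Since $T = 0$, (\ref{eq:PS}) shows that $\psi_n(1) - \psi_n(0) \to 0$, and so $\psi_n' \to 0$ by Koebe's distortion theorem.

In case (IV), it gives $\psi_n(w) - \re F^{\circ (n - n_0)}(i) \to w + n_0 T$, which implies the two limits. Finally,
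$$
\im \Phi(z) = \im z + \sum_{n=0}^\infty \im \bigl ( F^{\circ (n+1)}(z) - F^{\circ n}(z) \bigr )
$$
is a convergent sum of positive harmonic functions with singular boundary measures, so its boundary measure is singular.
\end{proof}

\subsection{Commuting maps}

Let $g \in \Cent(f)$. If $f$ is hyperbolic, then $g(0) = 0$, since $f$ fixes $g(0)$. If $f$ is parabolic, then by the theorems of Behan \cite{behan} and Cowen \cite[Corollary 4.1]{cowen84}, $g$ is either the identity or a parabolic map with Denjoy-Wolff point at infinity. The next lemma is essentially known \cite{pranger, cowen84, CDG1, CDG2}; we include the short proof.

\begin{lemma}
\label{induced}
For each $g \in \Cent(f)$, there is a map $E_g: Y \to Y$ with $\Phi \circ g = E_g \circ \Phi$. In cases {\em (I)--(III)}, it is a translation $w \to w + b_g$. In case {\em (IV)}, it is a holomorphic map which commutes with translation by $T$. Except in case {\em (II)}, the homomorphism $g \to E_g$ is injective.
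\end{lemma}

\begin{proof}
(I) A germ which commutes with $z \to \lambda z$ is linear. Hence $\sigma \circ g = g'(0) \sigma$ with $g'(0) \ne 0$, and $g'(0)$ determines $g$.

(II) Comparing coefficients shows that in the B\"ottcher coordinate,
\begin{equation}
\label{eq:bottcher}
g(z) = \omega z^k, \qquad \omega^{d-1} = 1, \quad k \ge 1.
\end{equation}
Hence $u \circ g = k u$ near 0. Since $f$ and $g$ commute, this holds everywhere.

(III), (IV) The function $E_g = \Phi \circ g \circ \psi_n - na$ does not depend on $n$, so it is defined on all of $Y$. It commutes with translation by $a$ and satisfies $\Phi \circ g = E_g \circ \Phi$. For compact $K \subset Y$, the set $g(\psi_n(K)) = F^{\circ (n - n_0)}(g(\psi_{n_0}(K)))$ eventually lies in $U$. Therefore,
\begin{equation}
\label{eq:intertwine}
g \circ \psi_n = \psi_n \circ E_g \quad \text{on } K, \qquad n \text{ large}.
\end{equation}
In particular, $E_g$ determines $g$.

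In case (III), the maps $(\psi_n - \psi_n(0))/(\psi_n(1) - \psi_n(0))$ converge to the identity, since they fix 0 and 1 and are univalent on larger and larger disks. As $s_n = |\psi_n(1) - \psi_n(0)| / \im \psi_n(0) \to 0$, we get
$$
d_{\HH}(\psi_n(w), \psi_n(w'))/s_n \to |w - w'|.
$$
By (\ref{eq:intertwine}) and the Schwarz lemma, the entire function $E_g$ is 1-Lipschitz, hence affine. Since it commutes with $w \to w + 1$, it is a translation.
\end{proof}

In cases (I)--(III), we put $\Cent_0(f) = \Cent(f)$. In case (IV), $L_G$ is the quotient of $E_G$, so $\Cent_0(F)$ consists of the maps for which $E_G(w) = w + b_G$ with $b_G \in \RR$.

We call an inner function {\em normalized} if it fixes 0 (when $\Omega = \DD$), or if it fixes $\infty$ with angular derivative 1 (when $\Omega = \HH$). Here we allow M\"obius transformations.

\begin{lemma}
\label{inner}
Every $g \in \Cent_0(f)$ is a normalized inner function.
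\end{lemma}

\begin{proof}
It only remains to show that $g$ is inner. In case (IV), this follows from Lemma \ref{psi}, since $\im g \le \im \Phi \circ g = \im \Phi$.

In the other cases, suppose that $g$ is not inner. Then there is a compact set $K \subset \Omega$, not containing the Denjoy-Wolff point, such that $g(x) \in K$ for a positive measure set of boundary points $x$. As $f$ is inner, $f^{\circ n}(g(x)) = g(f^{\circ n}(x))$ for almost every such $x$. By recurrence, this point lies in $K$ for infinitely many $n$, which contradicts the Denjoy-Wolff theorem.
\end{proof}

\section{The area measure}
\label{sec:area}

In this section, we construct a measure on $Y$ which is invariant under $\Cent_0(f)$.

\subsection{Basic estimates}

Let $\rho$ be the density of the hyperbolic metric of curvature $-1$, and let $\| Dg \| = |g'| \, (\rho \circ g)/\rho \le 1$ be the hyperbolic derivative of a self-map $g$. Define
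$$
d\xi = h \rho^2 \, dx dy, \qquad \text{where } h(z) = \log \frac{1}{|z|} \text{ on } \DD, \quad h(z) = \im z \text{ on } \HH.
$$
On the upper half-plane, $d\xi = dxdy/y$. The next two lemmas are versions of the computations behind the volume formula in \cite{laminations}.

\begin{lemma}
\label{change}
If $g$ is a normalized inner function and $\phi \ge 0$ is a Borel function, then
$$
\int_\Omega (\phi \circ g) \, \|Dg\|^2 \, d\xi = \int_\Omega \phi \, d\xi.
$$
In particular, $\xi(g^{-1}(W)) \ge \xi(W)$ for every Borel set $W$.
\end{lemma}

\begin{proof}
By Frostman's theorem, $\sum_{g(w) = z} h(w) = h(z)$ for all $z$ outside a set of capacity zero, see \cite[Appendix C]{ivrii}. The lemma follows by changing variables.
\end{proof}

Let $d\kappa = (1 - \|Df\|^2) \, d\xi$. By Lemma \ref{change},
\begin{equation}
\label{eq:defect}
\xi(f^{-1}(W)) = \xi(W) + \kappa(f^{-1}(W)).
\end{equation}

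\begin{lemma}
The measure $\kappa$ is finite.
\end{lemma}

\begin{proof}
On the disk, let $t$ be the hyperbolic distance from 0. The image of the segment $[0, r\zeta]$ has hyperbolic length at least $d_{\DD}(0, f(r\zeta))$, so
$$
\int_{[0, r\zeta]} (1 - \|Df\|) \, dt \, \le \, d_{\DD}(0, r\zeta) - d_{\DD}(0, f(r\zeta)).
$$
As $r \to 1$, the right side tends to $\log |f'(\zeta)|$. Since $|z| h \rho \le 1$, we have $d\xi \le 2\pi \, dt \, dm$, and hence $\kappa(\DD) \le 4\pi \chi$.

On the half-plane, since $\im F(z) \ge \im z$, the same reasoning gives
$$
\int_\varepsilon^\infty \bigl (1 - \|DF(x + iy)\| \bigr ) \, \frac{dy}{y} \, \le \, \log \frac{\im F(x + i\varepsilon)}{\varepsilon}.
$$
As $\varepsilon \to 0$, the right side tends to $\log |F'(x)|$. Hence $\kappa(\HH) \le 2\chi$.
\end{proof}

\subsection{Projecting to the quotient}

Let $\alpha_0 = \Phi_* \xi$. This is an absolutely continuous measure on $Y$, since $\Phi$ is a submersion outside a countable set. For $g \in \Cent_0(f)$, we have $\Phi^{-1}(K - b_g) = g^{-1}(\Phi^{-1}(K))$, so by Lemmas \ref{inner} and \ref{change},
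\begin{equation}
\label{eq:monotone}
\alpha_0(K - b_g) \ge \alpha_0(K).
\end{equation}
Taking $g = f$, we see that the limit
$$
\alpha(K) = \lim_{n \to \infty} \alpha_0(K - na)
$$
is increasing. It defines an absolutely continuous $a$-periodic measure on $Y$, which we call the {\em area measure}\/. We denote the induced measure on $Y / a\ZZ$ by $\overline \alpha$. By construction,
\begin{equation}
\label{eq:dominates}
\Phi(W) \subset K \quad \Longrightarrow \quad \xi(W) \le \alpha(K).
\end{equation}

\begin{lemma}
\label{finite-mass}
In cases {\em (I)--(III)}, $\overline \alpha$ has total mass at most $\kappa(\Omega)$. In case {\em (IV)}, the same bound holds for the quotient of $(\alpha - \xi)^+$.
\end{lemma}

\begin{proof}
Let $K$ be a relatively compact Borel subset of $Y$ whose translates by $a\ZZ$ are disjoint, and put $W_n = U \cap \Phi^{-1}(K + na)$. For each $j \ge 0$, the set $\Phi^{-1}(K - ja)$ is the increasing union of the sets $f^{-(n+j)}(W_n)$. For fixed $n$, the sets $f^{-i}(W_n)$ are disjoint because their images under $\Phi$ are. By (\ref{eq:defect}),
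$$
\xi(f^{-(n+j)}(W_n)) = \xi(W_n) + \sum_{i=1}^{n+j} \kappa(f^{-i}(W_n)) \le \xi(W_n) + \kappa(\Omega).
$$
Consequently, $\alpha(K) \le \liminf \xi(W_n) + \kappa(\Omega)$.

In cases (I) and (II), the sets $W_n$ shrink to the origin, so $\xi(W_n) \to 0$. In cases (III) and (IV), for large $n$ we have
$$
\xi(W_n) = \xi(\psi_n(K)) = \int_K \frac{|\psi_n'|^2}{\im \psi_n} \, dxdy.
$$
By Lemma \ref{psi}, this tends to 0 and to $\xi(K)$ respectively. To finish, we let $K$ exhaust a fundamental domain for $a\ZZ$, or in case (IV), the part of it where the density of $\alpha$ exceeds that of $\xi$.
\end{proof}

\begin{corollary}
\label{invariance}
For every $g \in \Cent_0(f)$, the measure $\overline \alpha$ is invariant under translation by $b_g$.
\end{corollary}

\begin{proof}
By (\ref{eq:monotone}), $\overline \alpha(K - b_g) \ge \overline \alpha(K)$ for all Borel sets $K \subset Y / a\ZZ$. If $V$ is a set of finite measure with $V - b_g = V$, then applying this inequality to $K$ and $V \setminus K$ gives equality for all $K \subset V$. In cases (I)--(III), we take $V$ to be the whole quotient. In case (IV), we take the annuli $\{ \varepsilon < \im w < 1/\varepsilon \}$.
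\end{proof}

\section{Symmetries of the area measure}
\label{sec:symmetries}

In this section, we show that the area measure has only finitely many symmetries when $Y$ is a surface.

\subsection{Two observations}

For $z_0 \in \Omega$, let $R = \frac{1}{2} \dist(z_0, \partial \Omega)$, where the distance is Euclidean. Since $h\rho^2 \ge 1/\dist(z, \partial \Omega)$, any Euclidean disk $B(z_1, t) \subset B(z_0, R)$ satisfies
\begin{equation}
\label{eq:lower}
\xi(B(z_1, t)) \ge \frac{\pi t^2}{3R} \ge \frac{t^2}{R}.
\end{equation}
We also need the rescaling trick used in the proofs of Bloch's theorem and Zalcman's lemma \cite{zalcman}:

\begin{lemma}
\label{rescaling}
Suppose $X$ is holomorphic on $B(z_0, R)$ and $X(z_0) \ne 0$. There exist a disk $B(z_1, t) \subset B(z_0, R)$ and a number $M \ge |X(z_0)|/2$ such that
$$
|X| \ge M \ \text{ on } B(z_1, t) \qquad \text{and} \qquad tM \ge R \, |X(z_0)|/48.
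$$
\end{lemma}

\begin{proof}
Let $z_1$ maximize $(R/2 - |z - z_0|) \, |X(z)|$. Put $s = R/2 - |z_1 - z_0|$ and $M = |X(z_1)|/2$. Then $2sM \ge R|X(z_0)|/2$, which also gives $M \ge |X(z_0)|/2$. By maximality, $|X| \le 4M$ on $B(z_1, s/2)$. The Schwarz lemma shows that $|X - X(z_1)| \le M$ on $B(z_1, s/12)$, so we can take $t = s/12$.
\end{proof}

\subsection{Finiteness of the symmetry group}

\begin{theorem}
\label{finite-group}
In cases {\em (I), (III)} and {\em (IV)}, the group $\Gamma$ of translations of $Y / a\ZZ$ which preserve $\overline \alpha$ is finite.
\end{theorem}

\begin{proof}
The group $\Gamma$ is a closed subgroup of a torus in case (I), and of the circle $\RR / a\ZZ$ in the other two cases. (In case (III), a finite non-zero measure cannot be invariant under a non-real translation.) Suppose that $\Gamma$ is infinite. Then it contains a circle, so there is a unit vector $v$ such that $\alpha$ is invariant under translation by $sv$ for all $s \in \RR$.

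Let $\beta = \alpha$ in cases (I) and (III). In case (IV), let $\beta = (\alpha - \xi)^+$, extended by zero to $\CC$. The measure $\beta$ is absolutely continuous, invariant under the same translations, and has finite mass modulo $a\ZZ$. We will study the meromorphic function
$$
X = 1/\Phi',
$$
which equals $\sigma/\sigma'$ in case (I). It vanishes precisely on $Z$.

\medskip

{\em Step 1. Measures of small disks.} We claim that
$$
\eta(r) = \sup_{w} \, \sup_{0 < s \le r} \frac{\beta(B(w, s))}{s}
$$
is bounded and tends to 0 as $r \to 0$.

For $s \le 1/2$, the disks $B(w + 2jsv, s)$ with $0 \le j \le 1/(2s)$ are disjoint and have the same measure. Their union $K$ therefore satisfies $\beta(B(w, s)) \le 2s \, \beta(K)$. The set $K$ has diameter at most 2, so it projects to the quotient with bounded multiplicity. Its area is at most $\pi s$. As the quotient measure is finite and absolutely continuous, $\beta(K)$ is bounded and tends to 0 with $s$, uniformly in $w$. For $s \ge 1/2$, the disk $B(w, s)$ projects with multiplicity $O(s)$. This proves the claim.

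\medskip

{\em Step 2. Disks on which $X$ is large.} Let $z_0 \in \Omega$ and $R = \frac{1}{2} \dist(z_0, \partial \Omega)$. Suppose that $|X| \ge M > 0$ on a disk $B = B(z_1, t) \subset B(z_0, R)$, where poles are allowed. In case (IV), suppose also that $M \ge 3$. We claim that
\begin{equation}
\label{eq:key}
tM \le 2R \, \eta(t/M).
\end{equation}
Indeed, $\Phi(B)$ lies in a disk of radius $t/M$. In cases (I) and (III), (\ref{eq:dominates}) and (\ref{eq:lower}) give $t^2/R \le (t/M) \, \eta(t/M)$. In case (IV), $\Phi(B)$ also lies in $\{ \im w \ge R \}$ by Lemma \ref{psi}. Since $\alpha \le \beta + \xi$,
$$
\frac{t^2}{R} \, \le \, \frac{t}{M} \, \eta(t/M) + \frac{\pi t^2}{M^2 R},
$$
and the last term is at most half of the left side.

\medskip

{\em Step 3. The function $X$ is bounded.} If $z_0$ were a pole of $X$, we could apply (\ref{eq:key}) to $B(z_0, t)$ with $M = c/t$, for some $c > 0$ and all small $t$. This gives $c \le 2R \, \eta(t^2/c)$, contradicting Step 1. Hence $X$ is holomorphic. Combining Lemma \ref{rescaling} with (\ref{eq:key}), we obtain
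\begin{equation}
\label{eq:X-bound}
|X(z_0)| \le 96 \, \eta \biggl ( \frac{2R}{|X(z_0)|} \biggr )
\end{equation}
whenever $X(z_0) \ne 0$ in cases (I) and (III), and whenever $|X(z_0)| \ge 6$ in case (IV). Since $\eta$ is bounded, so is $X$.

\medskip

{\em Conclusion.} In cases (I) and (III), if $|X(z_0)| \ge \varepsilon$, then $\varepsilon \le 96 \, \eta(2R/\varepsilon)$ by (\ref{eq:X-bound}), which bounds $R$ from below. Thus $X$ is a bounded holomorphic function with zero boundary values. It must vanish identically, which is absurd.

In case (IV), $X$ has non-zero non-tangential limits almost everywhere. As $\Phi$ is inner, for almost every $x \in \RR$ we have $\Phi(x) \in \RR$ and
$$
\Phi(z) = \Phi(x) + (z - x)/X(x) + o(|z - x|)
$$
in every Stolz angle at $x$. Since $\im \Phi > 0$, the number $X(x)$ is real. A bounded holomorphic function with real boundary values is constant. Hence $\Phi$ is affine and $F$ is a translation, contrary to our assumption.
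\end{proof}

\begin{corollary}
\label{finite-extension}
In cases {\em (I), (III)} and {\em (IV)}, $\Cent_0(f)$ consists of inner functions and is a finite extension of $\langle f \rangle$.
\end{corollary}

\begin{proof}
The first statement is Lemma \ref{inner}. Let $N = |\Gamma|$ and $g \in \Cent_0(f)$. By Corollary \ref{invariance}, $N b_g = n_g a$ for a unique integer $n_g$. If $n_g < 0$, then $g^{\circ N} \circ f^{\circ |n_g|}$ is the identity by Lemma \ref{induced}, which is impossible as $f$ is not M\"obius. Hence $n_g \ge 0$ and $g^{\circ N} = f^{\circ n_g}$.

Now split $\Cent_0(f)$ into at most $N$ classes according to $b_g$ modulo $a\ZZ$, and choose an element $g_i$ of each class with the smallest $n_g$. Any $g$ in this class has $b_g = b_{g_i} + na$ with $n \ge 0$, so $g = g_i \circ f^{\circ n}$.
\end{proof}

\section{Super-attracting inner functions}
\label{sec:super}

In this section, we treat case (II), where $\overline \alpha$ is a finite measure on the circle $\RR / (\log d) \ZZ$. We show that only monomials can distribute area uniformly:

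\begin{theorem}
\label{super}
If $\alpha = c_0 \ell$ for some constant $c_0$, then $f$ is a monomial.
\end{theorem}

\begin{proof}
Suppose that $f$ is not a monomial. The function $X = -1/(2 \partial u)$ is meromorphic on the disk, vanishes on $Z$ and satisfies $|\nabla u| = 1/|X|$. Near the origin, $X = \varphi/\varphi' = z + O(z^2)$. We will show that $X$ is holomorphic but too small to obey Jensen's inequality. Below, $c$ and $C$ are positive constants depending only on $f$.

\medskip

{\em Step 1. The function $X$ is holomorphic and $|X(z)| \le C/(1 - |z|)$.} A pole $z_0$ of $X$ is a critical point of $u$. In a suitable conformal coordinate $w$ near $z_0$, we have $u = u(z_0) + \re w^j$ with $j \ge 2$. For a fixed small $\varepsilon$, the area of $\{ |w| < \varepsilon, \ |\re w^j| < s \}$ is at least a multiple of $s \log (1/s)$ as $s \to 0$. However, $\Phi$ maps this set into an interval of length $O(s)$. This contradicts (\ref{eq:dominates}), so there are no poles.

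Now let $z_0 \notin Z$ and $R = (1 - |z_0|)/2$, and take $B(z_1, t)$ and $M$ from Lemma \ref{rescaling}. On this disk, $u \ge 1 - |z| \ge R$, so $|\nabla \Phi| \le 1/(RM)$. By (\ref{eq:dominates}) and (\ref{eq:lower}), $t^2/R \le 2c_0 t/(RM)$. Therefore, $R|X(z_0)| \le 48 \, tM \le 96 c_0$.

\medskip

{\em Step 2. There is a $\gamma < 1$ such that $u(z) \ge c(1 - |z|)^\gamma$.} Write $f = z^d f_1$, where $f_1$ is a non-constant inner function. By the Schwarz lemma, $1 - |f_1(z)| \ge c(1 - |z|)$. Hence there is a $D > d$ such that
$$
h(f(z)) \ge D \, h(z), \qquad |z| \ge 1/2.
$$
Given $|z| \ge 1/2$, let $n$ be the first time at which $|f^{\circ n}(z)| < 1/2$. Then $D^{n-1} h(z) \le \log 2$, while $u(z) = d^{-n} u(f^{\circ n}(z)) \ge d^{-n} \log 2$. The claim follows with $\gamma = \log d / \log D$.

\medskip

{\em Step 3. The hyperbolic gradient $\delta = |\nabla \Phi|/\rho$ is rarely small.} We claim that for any $\varepsilon > 0$, there is an $r > 0$ such that
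\begin{equation}
\label{eq:tight}
\xi \bigl ( \{ \delta < r \} \cap W_s \bigr ) \le \varepsilon \qquad \text{for all } s \in \RR,
\end{equation}
where $W_s = \Phi^{-1}([s, s + a))$. Note that $\xi(W_s) \le \kappa(\DD)$ by Lemma \ref{finite-mass}.

Since $\|Df^{\circ n}\| \to 0$ pointwise, the functions
$$
q_n = \|Df^{\circ n}\|^2 - \|Df^{\circ (n+1)}\|^2, \qquad n \ge 0,
$$
form a partition of unity. By the chain rule and Lemma \ref{change}, $\int_{f^{-n}(W)} q_n \, d\xi = \kappa(W)$ for any Borel set $W$. Choose a compact set $K \subset \DD \setminus Z$ with $\kappa(\DD \setminus K) < \varepsilon/2$. Then
$$
\sum_{n=0}^\infty \int_{W_s \setminus f^{-n}(K)} q_n \, d\xi \, = \, \sum_{n=0}^\infty \kappa(W_{s + na} \setminus K) \, < \, \varepsilon/2.
$$
By Step 1, $\delta \ge \delta_K > 0$ on $K$. Since $\delta(z) = \|Df^{\circ n}(z)\| \, \delta(f^{\circ n}(z))$, we have $q_n \le (r/\delta_K)^2$ on $\{ \delta < r \} \cap f^{-n}(K)$. As $\Phi(K)$ is bounded, there is a bound $N_K$ on the number of visits of an orbit to $K$. Consequently,
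$$
\xi \bigl ( \{ \delta < r \} \cap W_s \bigr ) \le \varepsilon/2 + N_K (r/\delta_K)^2 \kappa(\DD),
$$
which gives (\ref{eq:tight}) for small $r$.

\medskip

{\em Conclusion.} Let $\tau(z) = \log \frac{1}{1 - |z|}$ and consider the annulus $\mathcal A = \{ 1 < \tau < \Lambda \}$ with $\Lambda$ large. On $\mathcal A$, the measure $\xi$ is rotation invariant and comparable to $d\tau \, dm$. Applying Jensen's inequality to $X(z)/z$ on each circle, we get
\begin{equation}
\label{eq:jensen}
\int_{\mathcal A} \log |X| \, d\xi \ge -C\Lambda.
\end{equation}

On $\mathcal A$, we have $\Phi \ge -\Lambda$. Since $u$ is superharmonic, its means over the circles in $\mathcal A$ are at most $C$, so $\xi(\mathcal A \cap \{ \Phi \ge \Lambda \}) \le C\Lambda e^{-\Lambda}$. Covering $[-\Lambda, \Lambda]$ by intervals of length $a$ and using (\ref{eq:tight}), we find
$$
\xi(\mathcal A \cap \{ \delta < r \}) \le 2\varepsilon \Lambda / a + O(1).
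$$
On this exceptional set, $\log |X| \le \tau + C$ by Step 1. On the rest of $\mathcal A$, Step 2 gives
$$
\log |X| = \log \frac{1}{u \delta \rho} \le -(1 - \gamma)\tau + \log \frac{C}{r}.
$$
The two bounds differ by at most $2\Lambda + O(1)$. Therefore,
$$
\int_{\mathcal A} \log |X| \, d\xi \, \le \, -c(1 - \gamma) \Lambda^2 + (4\varepsilon/a) \Lambda^2 + O(\Lambda),
$$
where only the last term depends on $r$. If we fix a small $\varepsilon$ and let $\Lambda \to \infty$, this contradicts (\ref{eq:jensen}).
\end{proof}

\begin{corollary}
\label{super-cor}
In case {\em (II)}, if $f$ is not a monomial, then $\Cent(f)$ consists of inner functions and is a finite extension of $\langle f \rangle$.
\end{corollary}

\begin{proof}
Let $g \in \Cent(f)$. It is inner by Lemma \ref{inner}. Write $g(z) = \omega z^k$ in the B\"ottcher coordinate, as in (\ref{eq:bottcher}). If $\log k / \log d$ were irrational, then by Corollary \ref{invariance}, $\overline \alpha$ would be invariant under an irrational rotation, and hence uniform. By Theorem \ref{super}, the ratio is rational.

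Write $d = d_0^{\,l}$ with $l$ maximal. Then $k = d_0^{\,j}$ for some $j \ge 0$. Composing $g$ with $f$ replaces $(\omega, j)$ by $(\omega, j + l)$. There are finitely many possibilities for $\omega$ and $j \bmod l$, and for each one that occurs, we choose the map $g_i$ with the smallest $j$.

Finally, let $N = l \cdot (d-1)!$. Since $k$ is coprime to $d - 1$, the map $x \to kx + 1$ permutes $\ZZ/(d-1)\ZZ$, so its $N$-th iterate fixes 0. In other words, $d - 1$ divides $1 + k + \dots + k^{N-1}$. Hence $g^{\circ N}(z) = z^{k^N}$ in the B\"ottcher coordinate, that is, $g^{\circ N} = f^{\circ (jN/l)}$.
\end{proof}

This completes the proof of Theorem \ref{centralizer}.

\section{Lavaurs semigroups}
\label{sec:lavaurs}

In this section, we finish the proof of Theorem \ref{lavaurs} and deduce Theorem \ref{main}. Part (i) of Theorem \ref{lavaurs} is contained in Corollary \ref{finite-extension}.

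\subsection{The induced map of the half-cylinder}

\begin{proof}[Proof of Theorem \ref{lavaurs}(ii)]
Since $E_G$ commutes with translation by $T$, the map $L_G: \DD^* \to \DD^*$ has winding number 1. It therefore extends to the disk with a simple zero at the origin. If it is not a rotation, then $|L_G'(0)| < 1$.

Suppose that $G \in \Cent(F)$ is an inner function with finite Lyapunov exponent. By (\ref{eq:PS}) applied to $G$, the difference $G(z) - z$ tends to a real number $T_G$ as $z \to \infty$ with $\im z$ bounded away from 0. Hence
$$
\widetilde P_+(G(z)) - \widetilde P_+(z) = \lim_{n \to \infty} \bigl ( G(F^{\circ n}(z)) - F^{\circ n}(z) \bigr ) = T_G,
$$
which means that $G \in \Cent_0(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f(z) = z^d$, then $g$ is a monomial by (\ref{eq:bottcher}). If $f$ is not conjugate to a monomial, then $g \in \Cent_0(f)$, by definition or by Theorem \ref{lavaurs}(ii). Corollaries \ref{finite-extension} and \ref{super-cor} give $g^{\circ N} = f^{\circ n}$, and $n \ge 1$ because $g$ is not M\"obius.
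\end{proof}

\subsection{Parabolic one component inner functions}

\begin{proof}[Proof of Theorem \ref{lavaurs}(iii)]
Suppose that $F$ is a covering map over the strip $S = \{ 0 < \im w < \theta \}$, and let $H = \{ \im w > y_0 \}$ with $y_0$ large.

\medskip

{\em Step 1. Inverting $\widetilde P_+$ on $S$ and $H$.} Let $V$ be either of these domains. By Lemma \ref{psi}, $\psi_n(K) \subset V$ for any compact $K \subset V$ and large $n$. We claim that there is a branch $J$ of $F^{-1}$, all of whose iterates are defined on $V$, such that
\begin{equation}
\label{eq:J}
J \circ \psi_{n+1} = \psi_n \quad \text{on } K, \qquad n \text{ large}.
\end{equation}

For $V = H$, we use the natural inverse from \cite[Sections 4.1 and 4.3]{ivrii}. It sends $z$ to its unique pre-image of height greater than $\frac{1}{2} \im z$. For large $y_0$, its iterates are defined on $H$ and have heights bounded below by a positive constant. Since $\im \psi_n / \im \psi_{n+1} \to 1$, it satisfies (\ref{eq:J}).

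For $V = S$, each component of $F^{-1}(S)$ is contained in $S$ and maps conformally onto $S$. Fix $w_0 \in S$. We may assume that $K$ is a rectangle containing $w_0$ and $w_0 + T$. For large $n$, the connected sets $\psi_n(K)$ lie in $F^{-1}(S)$, and consecutive ones intersect since $\psi_n(w_0 + T) = \psi_{n+1}(w_0)$. They therefore lie in a single component, which does not depend on $K$. We let $J$ be the branch with values in this component.

By (\ref{eq:J}), the sequence $J^{\circ n} \circ \psi_n$ is eventually constant on compact sets. Its limit $\psi_V: V \to \HH$ is holomorphic and satisfies
\begin{equation}
\label{eq:psiV}
\psi_V(w + nT) = \psi_n(w), \qquad w \in K, \quad n \text{ large}.
\end{equation}
Moreover, $\im \psi_H$ is bounded below by a positive constant.

\medskip

{\em Step 2. Factoring through $\widetilde P_+$.} By part (ii), the iterates of $L_G$ tend to 0 uniformly on compact subsets of $\DD$. After replacing $G$ by an iterate, we may assume that $E_G$ maps $\{ \im w > \theta/2 \}$ into $H$. Define
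$$
Q = G \circ \psi_S \quad \text{on } S, \qquad \qquad Q = \psi_H \circ E_G \quad \text{on } \{ \im w > \theta/2 \}.
$$
The two domains overlap in a strip. Let $K$ be a closed disk in this strip. By (\ref{eq:intertwine}) and (\ref{eq:psiV}), for large $n$ both formulas give $Q(w + nT) = G(\psi_n(w))$ on $K$. Hence they agree on the whole overlap and define a holomorphic map $Q: \HH \to \HH$.

The same identity shows that $Q \circ \widetilde P_+ = G$ on $\psi_n(K)$, and thus everywhere. Since $G$ commutes with $F$, it follows that $Q(w + T) = F(Q(w))$.

\medskip

{\em Step 3. Factoring through $\Psi$.} For each $w \in \HH$, the points $Q(w - nT)$ form an inverse orbit of $F$. If $\im w > \theta/2$, it has positive height by Step 1. By the Schwarz lemma, the same is true for all $w$. According to \cite[Theorem 1.4]{ivrii}, the limit
$$
A(w) = \lim_{n \to \infty} \bigl ( Q(w - nT) - \re c_{-n} \bigr ) \in \HH
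$$
exists and satisfies $A(w + T) = A(w) + T$. It is holomorphic by Vitali's theorem. Finally,
$$
d_{\HH} \bigl ( Q(w), F^{\circ n}(A(w) + \re c_{-n}) \bigr ) \le d_{\HH} \bigl ( Q(w - nT), A(w) + \re c_{-n} \bigr ) \to 0.
$$
Hence $Q = \Psi \circ A$ and $G = \Psi \circ A \circ \widetilde P_+$.
\end{proof}

\section{Approximate common iterates}

In this section, we drop the assumption on the Lyapunov exponent.

\begin{proof}[Proof of Theorem \ref{approximate}]
Let $\sigma$ be the Koenigs function of $f$. As in Lemma \ref{induced}, $\sigma \circ g = g'(0) \sigma$, where $0 < |g'(0)| < 1$. Put $p = f^{\circ n}$ and $q = g^{\circ k}$, so that
$$
\sigma \circ q = s \cdot \sigma \circ p, \qquad s = g'(0)^k / f'(0)^n.
$$
Since the torus $\CC^*/f'(0)^{\ZZ}$ is a compact group, there are sequences $n, k \to \infty$ along which $s \to 1$. It is enough to show that $p - q$ is small in $L^2(m)$ whenever $s$ is close to 1.

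Fix a small $\varepsilon > 0$, and choose $r \in (1 - \varepsilon, 1)$ so that $\sigma' \ne 0$ on $\{ |z| = r \}$. Form a domain $V \ni 0$ by removing from $B(0, r)$ disjoint closed disks around the critical points of $\sigma$. Let $\omega$ be the harmonic measure of their boundaries in $V$. We make the disks so small that $\omega(0) < \varepsilon$.

If $s$ is sufficiently close to 1, there is a holomorphic map $I_s$ defined near $\overline V$ with $\sigma \circ I_s = s \sigma$, $I_s(0) = 0$ and $|I_s(z) - z| < \varepsilon$. Let $W$ be the component of $p^{-1}(V)$ which contains 0. By the identity theorem, $q = I_s \circ p$ on $W$, so $|p - q| \le \varepsilon$ on $\overline W \cap \DD$.

Let $v \le 4$ be the Poisson extension of the boundary values of $|p - q|^2$. Since $p$ is inner, the Poisson integral of $|p - p(z)|^2$ at the point $z$ equals $1 - |p(z)|^2$, and similarly for $q$. Thus,
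$$
v(z) \le 3(1 - |p(z)|^2) + 3|p(z) - q(z)|^2 + 3(1 - |q(z)|^2).
$$
At a point of $\partial W \cap \DD$, either $|p| = r$ and so $v \le 21\varepsilon$, or $\omega \circ p = 1$. Therefore, the function equal to $(v - 21\varepsilon - 4\omega \circ p)^+$ on $W$ and to 0 elsewhere is bounded and subharmonic on the disk. As $p$ is inner, almost every radius eventually stays outside $W$. Hence this function has zero radial limits almost everywhere and vanishes identically. At the origin, we get
$$
\int_{\partial \DD} |p - q|^2 \, dm = v(0) \le 25\varepsilon. \qedhere
$$
\end{proof}

\appendix

\section{Examples without a common iterate}
\label{sec:examples}

In this appendix, we show that Theorems \ref{main} and \ref{centralizer} fail for general inner functions. The first example uses the classical device of lifting to a universal cover, compare \cite{pranger, cowen84}.

\begin{lemma}
There exist commuting inner functions $f$ and $g$ which fix the origin, with $f'(0) = 1/2$ and $g'(0) = 1/3$.
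\end{lemma}

\begin{proof}
Let $\Sigma = \{ 2^n 3^k : n, k \ge 0 \}$ and let $\sigma: \DD \to \CC \setminus \Sigma$ be a universal covering map with $\sigma(0) = 0$. The maps $w \to w/2$ and $w \to w/3$ send $\CC \setminus \Sigma$ into itself. Their lifts $f$ and $g$ which fix the origin commute and have the required multipliers.

If $f$ were not inner, then $\sigma = 2\sigma \circ f$ would have finite non-tangential limits on a set of positive measure. The finite asymptotic values of $\sigma$ lie in the countable set $\Sigma$, so $\sigma$ would be constant by Privalov's theorem. The same argument applies to $g$.
\end{proof}

These maps are not monomials and have no common iterate. By Theorem \ref{centralizer}, both have infinite Lyapunov exponent.

In the parabolic case, it is not enough to assume that $\log |F'|$ is integrable with respect to the harmonic measure $dx/(1 + x^2)$. The inner functions
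$$
F(z) = z + \tan z, \qquad G(z) = z + \tan z + \pi
$$
have this property and commute. Since $F(iy) = i(y + \tanh y)$, the map $F$ is doubly parabolic and preserves the imaginary axis. As $\re G^{\circ k}(i) = k\pi$, there is no common iterate.

\end{document}
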